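\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Interpolator symmetries by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the results of Castillo, Corr\^ea, Ferenczi and Gonz\'alez on the six diagrams generated by three interpolators for the couple $(\ell_\infty,\ell_1)$ and on the basic sequences of the Rochberg space $Z_3$. Both follow from writing the elements of a Rochberg space as $w^{1/2+t}p$, where $w$ is positive and summable and $p$ is a bounded sequence of polynomials in $t$. The method also shows that all the quotient maps in the diagrams are strictly singular and that the space $\bigcirc$ has no complemented copy of $\ell_2$, which those authors left open.
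\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to simplify the proofs of the main results of \cite{CCFG}. They concern the spaces that the first three interpolators of the complex method produce from the couple $(\ell_\infty,\ell_1)$ at $1/2$.

Let $\C$ be the Calder\'on space of that couple and let $\Delta_kF=F^{(k)}(1/2)/k!$. The Rochberg space \cite{R} of order $n$ is $Z_n=\langle\Delta_{n-1},\dots,\Delta_0\rangle(\C)$, with the quotient norm. Thus $Z_1=\ell_2$, and $Z_2$ is the Kalton-Peck space \cite{KP}. The two spaces introduced in \cite{CCFG} are
$$\wedge=\{(x_2,0,x_0)\in Z_3\},\qquad \bigcirc=\{(0,x_1,x_0)\in Z_3\}.$$
For $k\in\mathbb Z$, let $\ell^{(k)}$ be the Orlicz sequence space whose function is $s^2|\log s|^{2k}$ near $0$. In the notation of \cite{CCFG}, $\ell_f=\ell^{(1)}$ and $\ell_g=\ell^{(2)}$.

Each permutation $(a,b,c)$ of $(2,1,0)$ gives a commutative diagram $[abc]$, whose two lower rows and two left columns are short exact sequences:
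$$\vcenter{\xymatrix{
E_1\ar@{=}[r]\ar[d]&E_1\ar[d]&\\
U\ar[r]\ar[d]&Z_3\ar[r]\ar[d]&E_3\ar@{=}[d]\\
E_2\ar[r]&V\ar[r]&E_3}}
\qquad\quad
\begin{aligned}
E_1&=\Delta_a(\ker\Delta_b\cap\ker\Delta_c),\\
E_2&=\Delta_b(\ker\Delta_c),\\
E_3&=\Delta_c(\C),\\
U&=\langle\Delta_a,\Delta_b\rangle(\ker\Delta_c),\\
V&=\langle\Delta_b,\Delta_c\rangle(\C).
\end{aligned}$$
The arrows are the coordinate inclusions and projections. These are the two results to be proved.

\begin{theorem}\label{diagrams}
Up to isomorphism, the spaces in the six diagrams are
$$\begin{array}{c|ccccc}
 &E_1&E_2&E_3&U&V\\ \hline
{[210]}&\ell_2&\ell_2&\ell_2&Z_2&Z_2\\
{[012]}&\ell_g&\ell_2&\ell_g^*&\bigcirc&\bigcirc^*\\
{[120]}&\ell_f&\ell_f^*&\ell_2&Z_2&\wedge^*\\
{[102]}&\ell_f&\ell_f&\ell_g^*&\bigcirc&\wedge^*\\
{[201]}&\ell_2&\ell_f&\ell_f^*&\wedge&Z_2\\
{[021]}&\ell_g&\ell_f^*&\ell_f^*&\wedge&\bigcirc^*
\end{array}$$
\end{theorem}

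\begin{theorem}\label{basic}
Every normalized basic sequence in $Z_n$ has a subsequence equivalent to the unit vector basis of one of $\ell^{(0)},\dots,\ell^{(n-1)}$. For $Z_3$ these spaces are $\ell_2,\ell_f,\ell_g$.
\end{theorem}

In \cite{CCFG} the Orlicz spaces of Theorem \ref{diagrams} are identified one at a time, using the associated quasi-linear maps and the self-duality of $Z_3$ from \cite{CCC}. Here they all come from one identity,
\begin{equation}\label{formula}
\Delta_b\Big(\bigcap_{a\in A}\ker\Delta_a\Big)=\ell^{(|A|-b)}\qquad(b\notin A),
\end{equation}
which reduces to Lagrange interpolation. Only the cardinality of $A$ matters, and this explains the hidden symmetries found in \cite{CCFG}.

Theorem \ref{basic} is due to Kalton and Peck \cite{KP} for $n=2$, to \cite{CCFG} for $n=3$, and to Castillo, Gonz\'alez and Pino \cite{CGP} in general. The last paper also contains (\ref{formula}) when $A\cup\{b\}=\{0,\dots,n-1\}$. Its proof of Theorem \ref{basic} is an induction from the Kalton-Peck theorem, with block operators and an iterated computation of the quasi-norm. Our proof finds the dominant term of one polynomial. It needs no induction, quasi-linear maps or earlier results on $Z_2$.

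The tool behind both proofs is the factorization in Proposition \ref{factor}. It is Calder\'on's argument \cite{Cal} for $(\ell_\infty,\ell_1)_\theta=\ell_\infty^{1-\theta}\ell_1^\theta$, applied to the Taylor polynomial instead of the value. The closest earlier description of $Z_n$ is that of Corr\^ea \cite{Co}, who extended \cite{ACK} by showing that $Z_n$ is a Fenchel-Orlicz space for a recursively defined function.

Section \ref{prelim} fixes notation, and Section \ref{sfactor} contains the factorization and the duality. Theorems \ref{diagrams} and \ref{basic} are proved in Sections \ref{sdiag} and \ref{sbasic}. Section \ref{sprop}, which is not needed for them, derives the other properties of these spaces listed in \cite{CCFG}:
\begin{itemize}
\item \textbf{All the spaces} are hereditarily $\ell_2$ and have a basis, and all the quotient maps are strictly singular. The two maps from $\bigcirc^*$ were left open in \cite{CCFG}.
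\item \textbf{Analogies with $Z_2$.} None of $Z_3,\wedge,\bigcirc,\wedge^*,\bigcirc^*$ has a complemented copy of $\ell_2$ or an unconditional basis. This was left open for $\bigcirc$ and $\bigcirc^*$. Infinite-dimensional complemented subspaces of $Z_3$ contain complemented copies of $Z_3$.
\item \textbf{Differences from $Z_2$.} The spaces $\wedge,\bigcirc,\wedge^*,\bigcirc^*$ are pairwise non-isomorphic, and none is a subspace or a quotient of $Z_2$.
\end{itemize}

\section{Preliminaries}\label{prelim}

Scalars are complex and $n$ is fixed. The letter $C$ denotes constants depending only on $n$, and $\approx$ means equivalence up to such constants.

As in \cite{BL}, $\C$ consists of the bounded continuous functions $F$ from the strip $0\le\operatorname{Re}z\le1$ to $\ell_\infty$ that are analytic inside and whose restrictions to the left and right edges are continuous and vanish at infinity, with values in $\ell_\infty$ and $\ell_1$ respectively. The norm is the larger of the two suprema on the edges.

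Let $R=\mathbb C[t]/(t^n)$, with the submultiplicative norm $|p|=\sum_i|p_i|$ for $p=\sum_ip_it^i$. We regard $x\in Z_n$ as the sequence of Taylor polynomials $x(j)\in R$ of the coordinates $F_j$, in the variable $t=z-1/2$. So $x=\sum_kx_kt^k$ with $x_k=\Delta_kF$. Operations on sequences are coordinatewise, and $\|x\|_\infty=\sup_j|x(j)|$. For $A\subset\{0,\dots,n-1\}$ put
$$Z^A=\{x\in Z_n: x_a=0\text{ for all }a\in A\}.$$

Write $\zeta=1/2+t$, so that $s^\zeta=s^{1/2}e^{t\log s}\in R$ for $s>0$. The map $s\mapsto s^\zeta$ is multiplicative. It tends to $0$ as $s\to0$, because $|s^\zeta|\le Cs^{1/2}(1+|\log s|)^{n-1}$. A \emph{weight} is a summable sequence of positive numbers. The identity
\begin{equation}\label{change}
w^\zeta p=v^\zeta\cdot(w/v)^\zeta p
\end{equation}
lets us replace a weight $w$ by any weight $v\ge w/2$ at the cost of a factor $C$ in $\|p\|_\infty$. It also lets us rescale $w$ without affecting the boundedness of $p$.

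The function $M_k(s)=s^2|\log s|^{2k}$ is doubling near $0$, and $M_k(s^{1/2}|\log s|^{-k})/s\to4^{-k}$ as $s\to0$. Hence
\begin{equation}\label{orlicz}
\alpha\in\ell^{(k)}\iff \alpha_j=O\big(w_j^{1/2}|\log w_j|^{-k}\big)\text{ as }j\to\infty,\text{ for some weight }w.
\end{equation}
Here too $w$ may be replaced by any larger weight. The sum of $N\ge2$ unit vectors of $\ell^{(k)}$ has norm of order $\sqrt N(\log N)^k$, so these symmetric bases are pairwise non-equivalent.

\section{Factorization in Rochberg spaces}\label{sfactor}

\begin{prop}\label{factor}
A sequence $x$ in $R$ belongs to $Z_n$ if and only if $x=w^\zeta p$ for a weight $w$ and a bounded sequence $p$ in $R$. Moreover
$$\|x\|\approx\inf\Big\{\|p\|_\infty: x=w^\zeta p,\ \sum_jw_j\le1\Big\},$$
and the truncations $\one_{[1,N]}x$ converge to $x$ in $Z_n$.
\end{prop}

\begin{proof}
Let $x$ come from $F\in\C$ with $\|F\|\le1$, and let $\mu$ be the harmonic measure of the strip at $1/2$. Put
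$$w_j=2^{-j-1}+\int_{\operatorname{Re}z=1}|F_j|\,d\mu,\qquad G_j(z)=w_j^{-z}F_j(z).$$
Then $\sum w_j\le1$, and $G_j$ is a bounded analytic function with $\int|G_j|\,d\mu\le2$. Cauchy's formula, after a conformal map onto the disc, shows that the Taylor polynomial $p(j)$ of $G_j$ satisfies $|p(j)|\le C$. Clearly $x=w^\zeta p$.

Conversely, let $x=w^\zeta p$ with $\sum w_j\le1$. Choose a weight $v\ge w/2$ with $\sum v_j\le1$ and $w_j/v_j\to0$. By (\ref{change}) we may assume that $p(j)\to0$. Fix a function $\psi$, equal to $e^{(z-1/2)^2}$ times a polynomial, with $\psi(z)=1+O((z-1/2)^n)$ at $1/2$. Set
$$F_j(z)=w_j^z\,\psi(z)\sum_{i<n}p_i(j)(z-1/2)^i.$$
For every finite set $I$ we have $\one_IF\in\C$ and $\|\one_IF\|\le C\max_{j\in I}|p(j)|$. So the truncations of $F$ converge in $\C$, and $\|F\|\le C\|p\|_\infty$. The Taylor polynomials of $F$ form the sequence $x$.
\end{proof}

From now on we specify a weight only on the support of $x$. The proposition shows that multiplication by elements of $R$ is bounded on $Z_n$. Permutations of the indices $j$, and multiplications by scalar sequences bounded by $1$, are contractions on $\C$ and hence on $Z_n$. Thus the coordinates $x(j)$ form a symmetric $n$-dimensional decomposition of $Z_n$. Finally, $w^\zeta p$ is divisible by $t^i$ exactly when $p$ is, so
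\begin{equation}\label{shift}
t^iZ_n=Z^{\{0,\dots,i-1\}}\simeq Z_{n-i}.
\end{equation}

The next result is known \cite{KP,CCC}; see \cite{CGP} for another proof. We derive it from the factorization. For $p,q\in R$, let $\beta(p,q)=\sum_i(-1)^ip_{n-1-i}q_i$. This is the coefficient of $t^{n-1}$ in $p(t)q(-t)$, so
\begin{equation}\label{beta}
\beta(s^\zeta p,s^\zeta q)=s\,\beta(p,q).
\end{equation}

\begin{prop}\label{dual}
The form $[x,y]=\sum_j\beta(x(j),y(j))$ identifies $Z_n$ with its dual. In particular $Z_n$ is reflexive.
\end{prop}

\begin{proof}
By (\ref{change}), two unit vectors can be factored with a common weight, the mean of their weights. So (\ref{beta}) shows that the form is bounded. It is clearly nondegenerate.

A functional of norm one agrees on finitely supported vectors with $[\cdot,y]$ for some sequence $y$ in $R$. We must show that $y\in Z_n$. Let $I$ be a finite subset of the support of $y$, and let $v_j>0$ satisfy $\sum_Iv_j=1$. Testing on the vectors $v^\zeta p\one_I$ with $\|p\|_\infty\le1$, and using (\ref{beta}), we get
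$$\sum_{j\in I}v_j\,|v_j^{-\zeta}y(j)|\le C.$$
For $j$ in the support of $y$, the intermediate value theorem gives $w_j>0$ with $|w_j^{-\zeta}y(j)|=1$. Take $\sigma=\sum_Iw_j$ and $v=w/\sigma$. Then $1\le|\sigma^{-\zeta}|\,|v_j^{-\zeta}y(j)|$ for $j\in I$, and averaging gives $1\le C|\sigma^{-\zeta}|$. This bounds $\sigma$ independently of $I$. So $w$ is a weight and $y\in Z_n$. Reflexivity follows because $[y,x]=(-1)^{n-1}[x,y]$.
\end{proof}

\section{Determination of the six diagrams}\label{sdiag}

Let $A\subset\{0,\dots,n-1\}$ have $r<n$ elements, and let $\lambda$ be real with $|\lambda|\ge1$. Put
$$R(A,\lambda)=\{p\in R:(e^{\lambda t}p)_a=0\text{ for all }a\in A\}.$$

\begin{lemma}\label{lagrange}
\textup{(a)} Each choice of $p_r,\dots,p_{n-1}$ extends to a unique $p\in R(A,\lambda)$, and $|p_i|\le C|\lambda|^{i-r}\sum_{h\ge r}|p_h|$ for $i<r$.

\textup{(b)} If $b\in\{0,\dots,n-1\}\setminus A$, then
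$$\max\{|(e^{\lambda t}p)_b|:p\in R(A,\lambda),\ |p|\le1\}\approx|\lambda|^{b-r}.$$
\end{lemma}

\begin{proof}
Put $c_i=\lambda^{-i}p_i$. Then
$$(e^{\lambda t}p)_k=\frac{\lambda^k}{k!}P(k),\qquad\text{where}\quad P(\nu)=\sum_{i<n}c_i\,\nu(\nu-1)\cdots(\nu-i+1).$$
So $p\in R(A,\lambda)$ means that $P$ vanishes at the $r$ points of $A$. By Lagrange interpolation, this determines $c_0,\dots,c_{r-1}$ as linear combinations of $c_r,\dots,c_{n-1}$, with coefficients independent of $\lambda$. Hence $|c_i|\le C|\lambda|^{-r}\sum_{h\ge r}|p_h|$ for every $i$. This gives (a) and the upper bound in (b).

For the lower bound take $P(\nu)=\lambda^{-r}\prod_{a\in A}(\nu-a)$. Then $p_r=1$ and $p_h=0$ for $h>r$, so $|p|\le C$ by (a), while $|P(b)|\ge|\lambda|^{-r}$.
\end{proof}

\begin{prop}\label{corners}
The identity \textup{(\ref{formula})} holds, with equivalent norms, for every finite set $A$ of nonnegative integers and every integer $b\ge0$ outside $A$.
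\end{prop}

\begin{proof}
Take $n$ larger than $b$ and the elements of $A$. The elements of $Z^A$ are the sequences $w^\zeta p$ with $w\le1/e$ a weight, $p$ bounded and $p(j)\in R(A,\log w_j)$. For a fixed $w$, Lemma \ref{lagrange}(b) says that their $b$-th components are exactly the sequences that are $O(w_j^{1/2}|\log w_j|^{b-|A|})$. Now apply (\ref{orlicz}). The norms are equivalent by the closed graph theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagrams}]
Let $n=3$. By Proposition \ref{corners},
$$E_1=\ell^{(2-a)},\qquad E_2=\ell^{(1-b)},\qquad E_3=\ell^{(-c)}.$$
The space $U=Z^{\{c\}}$ is $Z_2$ for $c=0$, by (\ref{shift}). It is $\wedge$ for $c=1$ and $\bigcirc$ for $c=2$, by definition.

The subspaces $E_1=Z^{\{b,c\}}$ and $Z^{\{2-a\}}$ are each other's annihilators for the form of Proposition \ref{dual}. Hence $V=Z_3/E_1$ is the dual of $Z^{\{2-a\}}$. It is $\bigcirc^*$ for $a=0$ and $\wedge^*$ for $a=1$, while $V=Z_2$ for $a=2$ by definition. Likewise $E_1^*=Z_3/Z^{\{2-a\}}=\ell^{(a-2)}$, so $\ell^{(-1)}=\ell_f^*$ and $\ell^{(-2)}=\ell_g^*$. This fills in the table.
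\end{proof}

\section{Basic sequences}\label{sbasic}

The factorization remains valid when coordinates are replaced by blocks.

\begin{lemma}\label{blocks}
Let $(x^m)$ be a block sequence in $Z_n$. A series $\sum\alpha_mx^m$ converges if and only if there is a weight $s$ with $\sup_m|\alpha_m|\,\|s_m^{-\zeta}x^m\|<\infty$. The weight $s$ may be replaced by any larger one.
\end{lemma}

\begin{proof}
Let $I_m$ be the support of $x^m$. If $\sum\alpha_mx^m=w^\zeta p$, put $s_m=\sum_{j\in I_m}w_j$. Then $\alpha_ms_m^{-\zeta}x^m=(w/s_m)^\zeta p\one_{I_m}$ has norm at most $C\|p\|_\infty$.

Conversely, write $\alpha_ms_m^{-\zeta}x^m=(w^m)^\zeta p^m$, with $\sum_jw^m_j\le1$ and $\sup_m\|p^m\|_\infty<\infty$. Put $w=s_mw^m$ and $p=p^m$ on $I_m$. The pointwise sum of the series is $w^\zeta p\in Z_n$, and its truncations converge to it. The last assertion follows from (\ref{change}).
\end{proof}

Say that a weakly null sequence $(x^m)$ in $Z_n$ has \emph{order $k$} if
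$$\inf_m\|t^kx^m\|>0\qquad\text{and}\qquad\|t^{k+1}x^m\|\to0.$$

\begin{prop}\label{order}
A sequence of order $k$ has a subsequence equivalent to the unit vector basis of $\ell^{(k)}$.
\end{prop}

\begin{proof}
After passing to a subsequence and making a small perturbation, we may assume that $(x^m)$ is a block sequence of order $k$ with $\|t^ix^m\|\le m^{-n}$ for all $i>k$. Let $s$ be a weight with $s_m\ge e^{-m}$, and put $\lambda_m=-\log s_m$. Then $\lambda_m\to\infty$, $\lambda_m\le m$, and
$$s_m^{-\zeta}x^m=s_m^{-1/2}\sum_{i<n}\frac{\lambda_m^i}{i!}\,t^ix^m.$$
In this sum the terms with $i>k$ tend to $0$, and those with $i<k$ are $o(\lambda_m^k)$. So for large $m$, the norm $\|s_m^{-\zeta}x^m\|$ lies between two positive constant multiples of $s_m^{-1/2}\lambda_m^k$.

In both Lemma \ref{blocks} and (\ref{orlicz}) the weight can be increased to satisfy $s_m\ge e^{-m}$. Hence $\sum\alpha_mx^m$ converges if and only if $\alpha\in\ell^{(k)}$, and the two basic sequences are equivalent.
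\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
A normalized basic sequence $(x^m)$ is weakly null, by reflexivity. Let $k\le n-1$ be the largest integer such that $\|t^kx^m\|\not\to0$. Some subsequence has order $k$, and Proposition \ref{order} applies.
\end{proof}

\section{Further properties of the spaces}\label{sprop}

Every space in the diagrams has the form $Z^A/Z^B$ with $A\subset B$. It therefore inherits a symmetric decomposition into spaces of dimension $|B\setminus A|$. As noted in \cite{CCFG}, where the remark is credited to Sari, choosing bases with uniformly bounded constants in the summands gives a Schauder basis.

We first extend the strict singularity of the maps $Z_n\to Z_r$, $r<n$, proved in \cite{CCK}, to all coordinate projections. Write $\|x\|_A=\operatorname{dist}(x,Z^A)$.

\begin{lemma}\label{flat}
If $|A|=|B|$ and $(x^m)$ is bounded in $Z_n$ with $\|x^m\|_\infty\to0$, then $\|x^m\|_A-\|x^m\|_B\to0$.
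\end{lemma}

\begin{proof}
We may assume $r=|A|<n$. Let $\|x\|\le1$ and $0<\e<1/e$. Choose $z\in Z^A$ with $\|x-z\|\le\|x\|_A+\e$, and write $z=w^\zeta p$ with $\sum w_j\le1$ and $\|p\|_\infty\le C$. The set $I=\{j:w_j>\e\}$ has at most $1/\e$ elements.

For $j\notin I$, let $p'(j)\in R(B,\log w_j)$ have the same coefficients of index at least $r$ as $p(j)$. By Lemma \ref{lagrange}(a), $|p(j)-p'(j)|\le C/|\log\e|$. Then $z'=\one_{I^c}w^\zeta p'$ lies in $Z^B$, and
$$x-z'=\one_{I^c}(x-z)+\one_Ix+\one_{I^c}w^\zeta(p-p').$$
Hence $\|x\|_B\le\|x\|_A+\e+C\|x\|_\infty/\e+C/|\log\e|$. The same holds with $A$ and $B$ exchanged, and the lemma follows.
\end{proof}

\begin{prop}\label{singular}
If $A\subsetneq B$, the quotient map $Z_n/Z^B\to Z_n/Z^A$ is strictly singular. Consequently all the quotient maps in the six diagrams are strictly singular, and none of the exact sequences splits.
\end{prop}

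\begin{proof}
We may assume $|B|=r$ and $|A|=r-1$. Suppose that the map is bounded below on an infinite-dimensional subspace. By reflexivity, the supremum norm is not equivalent to the given norm on any infinite-dimensional subspace. So we may assume that our subspace is spanned by normalized blocks with supremum norms $\e_m^2\to0$.

Lift these blocks to a bounded block sequence $x^m=(w^m)^\zeta p^m$ in $Z_n$, with $\sum_jw^m_j\le1$ and $p^m$ uniformly bounded. Delete from $x^m$ the coordinates where $w^m_j>\e_m$. There are at most $1/\e_m$ of them, so the class of $x^m$ modulo $Z^B$ changes by at most $C\e_m$. After passing to a subsequence, we have $\|x^m\|_\infty\to0$, $\|x^m\|_B\to1$, and $\|x\|_B\le D\|x\|_A$ on the span of $(x^m)$ for some $D$.

By (\ref{shift}) and the open mapping theorem, $\|x\|_{\{0,\dots,i-1\}}\approx\|t^{n-i}x\|$. Put $y^m=t^{n-r}x^m$. By Lemma \ref{flat}, $\liminf\|y^m\|>0$. Pass to a subsequence of some order $k$. By Proposition \ref{order} we may assume that $(y^m)$ is equivalent to the basis of $\ell^{(k)}$. We may also assume that $(ty^m)$ is equivalent to the basis of $\ell^{(k-1)}$ if $k\ge1$; it is norm null if $k=0$.

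For fixed $N$, Lemma \ref{flat} applied to the sums $x^{m+1}+\dots+x^{m+N}$ gives
$$\limsup_m\|y^{m+1}+\dots+y^{m+N}\|\le CD\limsup_m\|ty^{m+1}+\dots+ty^{m+N}\|.$$
The left side is of order $\sqrt N(\log N)^k$, and the right side is $O(\sqrt N(\log N)^{k-1})$. This is impossible for large $N$.

Each quotient map in the diagrams is one of these maps or a restriction of one.
\end{proof}

We shall use the following standard fact (see \cite[2.c.4]{LT}). A strictly singular operator has arbitrarily small norm on a suitable infinite-dimensional subspace of any given one. In particular, if $X\to X/K$ is strictly singular, every infinite-dimensional subspace of $X$ contains an arbitrarily small perturbation of a basic sequence in $K$.

\begin{prop}
All the spaces in the diagrams are hereditarily $\ell_2$. None of $Z_3,\wedge,\bigcirc,\wedge^*,\bigcirc^*$ has an infinite-dimensional complemented subspace with an unconditional basis.
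\end{prop}

\begin{proof}
Every infinite-dimensional subspace of a reflexive Orlicz sequence space contains some $\ell_p$, with $p$ between the indices of the Orlicz function \cite[4.a.7 and 4.a.9]{LT}. Both indices of $M_k$ equal $2$. Each of the other spaces has a strictly singular quotient map whose kernel is some $\ell^{(k)}$. This proves the first assertion.

By reflexivity it suffices to prove the second for $X=Z^A\subset Z_3$ with $|A|\le1$. Take $B\supset A$ with $|B|=|A|+1$, and put $K=Z^B$. The annihilators of $X$ and $K$ are again coordinate subspaces of $Z_3$. So both $q:X\to X/K$ and the restriction map $X^*\to K^*$ are strictly singular, by Proposition \ref{singular}.

Suppose that $X$ has a complemented copy $H$ of $\ell_2$. Then all closed subspaces of $H$ are $D$-complemented in $X$, for some $D$. Given $0<\e<1$, choose an infinite-dimensional $H_1\subset H$ with $\|q|_{H_1}\|<\e$, and a projection $P$ onto $H_1$ with $\|P\|\le D$. Choose a unit vector $\phi\in P^*X^*$ with $\|\phi|_K\|<\e$. Unit vectors of $H_1$ are within $\e$ of $K$, so $\|\phi|_{H_1}\|\le3\e$. Thus $1=\|\phi\circ P\|\le3D\e$, which is false for small $\e$.

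If a complemented subspace of $X$ had an unconditional basis, Theorem \ref{basic} would give a complemented copy of $\ell^{(k)}$ with $0\le k\le2$. It remains to find a complemented $\ell_2$ in $\ell^{(k)}$ for $k=1,2$. Let $u^m\in\ell^{(k)}$ be normalized blocks with constant coefficients and lengths tending to infinity. Their span is complemented by the averaging projection \cite[Section 3.a]{LT}. Their norms in $\ell^{(k-1)}$ tend to $0$, so $(t^{2-k}u^m)$ has order $0$ in $Z_3$, by Proposition \ref{corners}. Hence a subsequence spans $\ell_2$.
\end{proof}

The next result appears in \cite{CCFG} for $n=3$ and in \cite{CGP} for all $n$. As there, we use the block operators of \cite{K,CF}. Their boundedness and complementation are now immediate.

\begin{prop}
An operator $T$ on $Z_n$ that is not strictly singular is an isomorphism on a complemented copy of $Z_n$. Every infinite-dimensional complemented subspace of $Z_n$ contains a copy of $Z_n$ complemented in $Z_n$.
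\end{prop}

\begin{proof}
Let $K=t^{n-1}Z_n\simeq\ell_2$, and let $T$ be bounded below on an infinite-dimensional subspace $Y$. By Proposition \ref{singular}, there are normalized blocks $u^m$ in $\ell_2$ such that $(t^{n-1}u^m)$ is a small perturbation of a sequence in $Y$. Then $T$ is bounded below on their span. Define
$$Sx=\sum_mx(m)\,\operatorname{sgn}(u^m)\,\big(|u^m|^2\big)^\zeta,$$
and define $S'$ in the same way from the complex conjugates of the $u^m$. Both operators are bounded by Proposition \ref{factor}, and $[Sx,S'y]=[x,y]$ by (\ref{beta}). So $S$ has a left inverse $\Lambda$. Moreover $TS$ is bounded below on $K$.

We claim that $TS$ is bounded below on some tail $W=\one_{[N,\infty)}Z_n$. Otherwise it would have arbitrarily small norm on suitable block subspaces. This is impossible, since these contain unit vectors arbitrarily close to $K$. As $W\simeq Z_n$, the subspace $S(W)$ proves the first assertion.

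Now let $T$ be a projection onto $Y$. Then $TS-S$ is compact on $K$, and hence strictly singular by Proposition \ref{singular}. So $\Lambda TS$ is a strictly singular perturbation of the identity, and is Fredholm \cite[2.c.10]{LT}. It follows that $TS$ is left invertible on some tail $W$. Then $TS(W)\subset Y$ is a complemented copy of $Z_n$.
\end{proof}

For the last result we need two estimates. If $I$ has $N$ elements, $\xi\in R$ and $x\in Z_n$, then
\begin{equation}\label{constant}
\|\xi\one_I\|\le C|N^\zeta\xi|,\qquad \min_{j\in I}|N^\zeta x(j)|\le C\|x\|.
\end{equation}
For the first, take $w=1/N$ on $I$. For the second, any weight of sum at most $1$ has $w_j\le1/N$ for some $j\in I$, and $N^\zeta x(j)=(Nw_j)^\zeta p(j)$.

\begin{prop}\label{distinct}
The spaces $\wedge,\bigcirc,\wedge^*,\bigcirc^*$ are pairwise non-isomorphic. None of them is isomorphic to a subspace or a quotient of $Z_2$.
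\end{prop}

\begin{proof}
By Theorem \ref{diagrams}, $\wedge$ and $\bigcirc$ contain $\ell_g$, and their duals contain $\ell_f^*$. By Theorem \ref{basic}, $\ell_g$ does not embed in $Z_2$ and $\ell_f^*$ does not embed in $Z_3$. Together with duality, this proves everything once we show that $\wedge\not\simeq\bigcirc$.

Suppose that $T:\wedge\to\bigcirc$ is an embedding, and put $z^m=Te_m$ and $y^m=T(t^2e_m)$. These sequences are equivalent to the bases of $\ell_g$ and $\ell_2$. By Proposition \ref{order}, after passing to a subsequence they have orders $2$ and $0$.

Since $y^m_2=0$ and $ty^m\to0$, we have $\|y^m\|_\infty\to0$. The sequence $(z_0^m)$ is bounded in $\Delta_0(\ker\Delta_2)=\ell_f$, and $\|z^m_0\|_2\approx\|t^2z^m\|$ is bounded below. So $\|z_0^m\|_\infty$ is bounded below, and we can choose $j_m$ with $|z^m_0(j_m)|\ge\delta>0$. Passing to a further subsequence, we may assume that the $j_m$ are distinct and that $z^m(j_l)\to0$ as $m,l\to\infty$ with $m\ne l$.

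Fix $N\ge3$, put $\xi=1-\frac12t^2\log^2N$, and let $I$ consist of $N$ indices of the subsequence. Then $\xi\one_I\in\wedge$ and $N^\zeta\xi=\sqrt N(1+t\log N)$. By (\ref{constant}), $x=T(\xi\one_I)$ satisfies $\|x\|\le C\|T\|\sqrt N\log N$. On the other hand, $x(j_m)=z^m(j_m)+o(1)$ for $m\in I$ as $\min I\to\infty$. So for $\min I$ large, the second estimate in (\ref{constant}) gives
$$C\|x\|\ge\sqrt N\Big(\frac\delta2\log^2N-O(\log N)\Big).$$
The two bounds are incompatible for large $N$.
\end{proof}

\begin{remark}
The argument for $\wedge\not\simeq\bigcirc$ in the arXiv version of \cite{CCFG} rests on the assertion that $\wedge$ does not contain $\ell_f$. That assertion fails, which is why we argued differently. Take successive sets $I_m$ of sizes $N_m\to\infty$. The vectors $N_m^{-\zeta}(t+1/\log N_m)\one_{I_m}$ lie in $\wedge$, and they have order $1$ by (\ref{constant}). So a subsequence spans $\ell_f$.
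\end{remark}

\end{document}
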